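\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\noindent{\LARGE\bf A short construction of the random attractor\\[2mm]
for the subcritical quasi-geostrophic equation}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}

We give a short proof of the theorem of R.~Zhu and X.~Zhu that the stochastic quasi-geostrophic equation on $\T$ with $\frac12<\alpha<1$ has a random attractor and an invariant measure in $H^s$, for every $s>2(1-\alpha)$. For additive noise we subtract the increment of the noise on time intervals where it is small. This gives an absorbing ball in $L^p$ without an Ornstein--Uhlenbeck process or an ergodic theorem. A single estimate of the Duhamel formula gives both the flow and its compactness. The same lemmas cover real linear multiplicative noise.

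\vspace{2mm}
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 37L55, 35B41, 35Q86}

\noindent{\footnotesize{\bf Keywords}: quasi-geostrophic equation; random attractor; stochastic flow; mild solution.}

\section{Introduction}

On the torus $\T=\R^2/(2\pi\mathbb Z)^2$ we study the randomly forced quasi-geostrophic equation
\begin{equation}\label{sqg}
\partial_t\theta+u\cdot\nabla\theta+\kappa(-\Delta)^\alpha\theta=G(\theta)\eta,
\qquad u=R^\perp\theta=(-R_2\theta,R_1\theta).
\end{equation}
The unknown $\theta$ is real and has mean zero, $R_1,R_2$ are the Riesz transforms, $\kappa>0$, and the Gaussian noise $\eta$ is white in time. We work in the subcritical range $\frac12<\alpha<1$.

The equation describes the boundary temperature of a rapidly rotating stratified fluid. Without noise, weak solutions were constructed by Resnick \cite{Re95} and the global attractor in $H^s$, $s>2(1-\alpha)$, by Ju \cite{Ju05}. See \cite{CZ15} for the endpoint $s=2(1-\alpha)$ and \cite{CTV15} for $\alpha=\frac12$. With noise, well-posedness and ergodicity were studied by R\"ockner, Zhu and Zhu \cite{RZZ15}.

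Zhu and Zhu \cite[Theorems 3.7 and 6.6]{ZZ17} proved that, for additive noise and for real linear multiplicative noise, \eqref{sqg} has a random attractor and an invariant measure in $H^s$ for each $s>2(1-\alpha)$. We reprove both statements, including the construction of the flow (Theorems \ref{main} and \ref{mult}). The additive noise need only take values in $H^m$ for some $m>\max\{s,2\}$. This follows from their hypothesis, and is strictly weaker when $s>1+\alpha$. The absorbing radius we obtain has finite moments of all orders. Their further results, on upper semicontinuity and on large viscosity, are not treated here.

The difficulty with additive noise is the following. Subtracting a process $z$ to remove the noise creates the term $u\cdot\nabla z$. In $L^p$ this term is linear in $\theta$, so the dissipation controls it only if $\nabla z$ is small. In \cite{ZZ17}, which contains the only earlier proof we know, $z$ is a stationary Ornstein--Uhlenbeck process with large damping, as in \cite{CF94}. It is small only on average, and one needs a strictly stationary version of it, the ergodic theorem and a growth bound. The flow is built from two approximation schemes, with separate arguments for continuity and measurability. Compactness comes from a chain of energy estimates and Gronwall arguments in $L^2,H^\alpha,H^{2\alpha},\dots$

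We keep the plan of \cite{Ju05,ZZ17}, which is to bound an $L^p$-norm and then gain derivatives, and simplify both steps.

\begin{itemize}
\item We cut time into intervals $[r,r']$ on which $z=W-W(r)$ is \emph{uniformly} small. On each of them the $L^p$-norm decays at a fixed rate, up to an additive constant (Lemma \ref{Lp}). A restart costs no multiplicative factor. The absorbing radius is therefore an exponentially weighted count of the intervals, and it is finite because its expectation is finite.
\item Once the $L^p$-norm is bounded, the estimate of the Duhamel formula is linear in every Sobolev norm and gains a fixed fraction of a derivative. Iterating it gives Lemma \ref{smooth}. This one lemma justifies the $L^p$ computation, excludes blow-up and yields compactness, so the equation never has to be approximated.
\end{itemize}

The tools have earlier sources. Subtracting $W$ itself goes back to \cite{BT73}. Partitions on which the driving path is small are used for attractors with multiplicative fractional noise, see \cite{GGS14,SZ26}. Mild solutions and time-weighted norms come from \cite{FK64}, and were applied to the deterministic equation in \cite{Wu01,CF08,MZ11}. Lemma \ref{product} is a weak form of the fractional Leibniz rule, obtained by the usual frequency truncation. Lemma A.1, which strengthens the positivity lemma of \cite{CC04}, is known \cite{RZZ15,Li13,CGV14}. We prove it by a variant of the kernel argument in \cite[Proposition A.1]{CGV14}. No result about \eqref{sqg} is quoted in the proofs. Apart from textbook facts, we use only the abstract attractor criterion of \cite{CF94}.

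Section 2 contains the notation and the product estimate. Additive noise is treated in Section 3 and multiplicative noise in Section 4. The lower bound for the dissipation in $L^p$ is proved in the Appendix.

\section{The basic set-up}

Let $(\vartheta_t)_{t\in\R}$ be a measurable group of measure preserving maps of a probability space $(\Omega,\mathcal F,P)$, and let $(X,d)$ be a complete separable metric space.

\begin{definition}
A \emph{continuous random dynamical system} (RDS) is a measurable map $(t,\omega,x)\mapsto\varphi(t,\omega)x\in X$, $t\ge0$, which is continuous in $x$ and satisfies
\[
\varphi(0,\omega)=\mathrm{id},\qquad \varphi(t+r,\omega)=\varphi(t,\vartheta_r\omega)\circ\varphi(r,\omega).
\]
Its \emph{stochastic flow} is $S(t,r;\omega)=\varphi(t-r,\vartheta_r\omega)$, $r\le t$. A \emph{compact random set} is a family of nonempty compact sets $K(\omega)$ such that $d(x,K(\cdot))$ is measurable for every $x$, with respect to the completion of $\mathcal F$. It \emph{absorbs} $D\subset X$ if, almost surely, $S(0,t_0;\omega)D\subset K(\omega)$ for all sufficiently negative $t_0$. A \emph{random attractor} is a compact random set $\mathcal A$ such that, almost surely, $\varphi(t,\omega)\mathcal A(\omega)=\mathcal A(\vartheta_t\omega)$ for $t>0$ and
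\[
\lim_{t_0\to-\infty}\ \sup_{x\in D}d\big(S(0,t_0;\omega)x,\mathcal A(\omega)\big)=0
\quad\text{for every bounded }D\subset X.
\]
\end{definition}

\begin{proposition}[{\cite[Theorem 3.11]{CF94}}]\label{CF}
If a compact random set $K$ absorbs every bounded set, then the continuous RDS $\varphi$ has the random attractor
\[
\mathcal A(\omega)=\overline{\bigcup_{D\ \mathrm{bounded}}\ \bigcap_{T\ge0}\ \overline{\bigcup_{t_0\le-T}S(0,t_0;\omega)D}},
\]
which is almost surely contained in $K(\omega)$.
\end{proposition}

Write $\Lambda=(-\Delta)^{1/2}$. For $\sigma\in\R$, let $H^\sigma$ be the space of real distributions on $\T$ with mean zero and finite norm $\|f\|_\sigma=\|\Lambda^\sigma f\|_{L^2}$. These norms increase with $\sigma$. The inner product of $L^2$ is $\langle\cdot,\cdot\rangle$. Put
\[
A=\kappa\Lambda^{2\alpha},\qquad B(f,g)=\dv(g\,R^\perp f),\qquad B(f)=B(f,f).
\]
Since $\dv R^\perp f=0$, the transport term in \eqref{sqg} is $B(\theta)$.

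Fix $s>2(1-\alpha)$ and $m>\max\{s,2\}$. Choose an integer $n$ so large that $\delta=m/n$ satisfies
\begin{equation}\label{delta}
4\delta<\min\{2\alpha-1,\ s-2(1-\alpha),\ m-2,\ m-s\},
\end{equation}
and define $p\in(2,\infty)$ by $2/p=2\alpha-1-3\delta$. By the Sobolev embedding,
\begin{equation}\label{sob}
H^{2-2\alpha+3\delta}=H^{1-2/p}\subset L^p,\qquad\text{and so}\qquad H^s\subset L^p,\quad H^{m-2\alpha}\subset L^p.
\end{equation}
Constants $C$ may change from line to line. They depend only on $\alpha,\kappa,s,m,n$ and the exponents in the formula at hand.

Let $\Pi_L$ be the Fourier projection onto the frequencies with $|k|_\infty\le L$. We use the classical facts that $R_1$, $R_2$ and $\Pi_L$ are bounded on $L^p$, the last uniformly in $L$ (see \cite{Gr14}).

\begin{lemma}\label{product}
For $\sigma\ge0$ and $f,g\in H^\sigma\cap L^p$,
\[
\|B(f,g)\|_{\sigma+2\delta-2\alpha}\le C\big(\|f\|_{L^p}\|g\|_\sigma+\|f\|_\sigma\|g\|_{L^p}\big).
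\]
\end{lemma}

\begin{proof}
Call the bracket $Y$, and let $u=R^\perp f$ and $1/q=1/2+1/p$. For $L=\frac14,\frac12,1,2,\dots$ put
\[
F_L=gu-(\Pi_Lg)(\Pi_Lu)=(g-\Pi_Lg)\,u+(\Pi_Lg)(u-\Pi_Lu).
\]
We have $\|g-\Pi_Lg\|_{L^2}\le L^{-\sigma}\|g\|_\sigma$, and likewise for $u$. H\"older's inequality thus gives $\|F_L\|_{L^q}\le CL^{-\sigma}Y$. On the shell $2L<|k|_\infty\le4L$, the functions $gu$ and $F_L$ have the same Fourier coefficients. The shell has at most $CL^2$ points. By the H\"older and Hausdorff--Young inequalities, the $\ell^2$-norm of these coefficients is at most $CL^{2/p}\|F_L\|_{L^q}$. Hence
\[
\|(\Pi_{4L}-\Pi_{2L})B(f,g)\|_{\sigma+2\delta-2\alpha}
\le CL^{\sigma+2\delta-2\alpha+1}\,L^{2/p-\sigma}\,Y=CL^{-\delta}Y.
\]
The shells cover all $k\ne0$, and summing over $L$ proves the lemma.
\end{proof}

The Fourier symbol of $e^{-tA}$ shows that
\begin{equation}\label{heat}
\|e^{-tA}f\|_{\sigma+\gamma}\le Ct^{-\gamma/(2\alpha)}\|f\|_\sigma,\qquad \gamma\ge0,\ t>0.
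\end{equation}
For $\gamma=2\alpha-\delta$ the singularity is integrable. So, for bounded measurable $F:[r,t]\to H^{\sigma+2\delta-2\alpha}$,
\begin{equation}\label{conv}
\Big\|\int_r^te^{-(t-l)A}F(l)\,dl\Big\|_{\sigma+\delta}
\le C(t-r)^{\delta/(2\alpha)}\sup_{[r,t]}\|F\|_{\sigma+2\delta-2\alpha}.
\end{equation}

\section{Additive noise}

The equation of this section is
\begin{equation}\label{add}
d\theta+\big(A\theta+B(\theta)\big)\,dt=dW,
\end{equation}
where $W$ is a two-sided Wiener process in $H^0$ with covariance $GG^*$.

\medskip
\noindent{\bf Hypothesis (H).} For some $m>\max\{s,2\}$, the operator $G$ is Hilbert--Schmidt from $H^0$ to $H^m$.
\medskip

Hypothesis (E.1) of \cite{ZZ17} is this condition with $m=\max\{2+\eps_0,\,s+1-\alpha+\sigma_0\}$, where $\eps_0>0$ and $\sigma_0>\max\{0,1-s\}$. It therefore implies (H).

Under (H), $W$ is a Wiener process in $H^m$. We realize it as $W(t,\omega)=\omega(t)$ on
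$\Omega=\{\omega\in C(\R;H^m):\omega(0)=0\}$, with the shift $\vartheta_t\omega=\omega(t+\cdot)-\omega(t)$. All path spaces carry the topology of locally uniform convergence and its Borel $\sigma$-algebra.

\subsection{Stochastic flow}

We first solve the deterministic equation
\begin{equation}\label{det}
\theta(t)=x-\int_0^t\big(A\theta+aB(\theta)\big)\,dl+w(t).
\end{equation}
Its \emph{data} are $x\in H^s$, $a\in C([0,\infty);\R)$ and $w\in C([0,\infty);H^m)$ with $w(0)=0$. For \eqref{add} we take $a=1$; the general coefficient is needed in Section 4. A \emph{solution} on $[0,T]$ is a function $\theta\in C([0,T];H^s)$ satisfying \eqref{det} as an identity of distributions on $\T$. A solution can be \emph{restarted} at time $r$: the function $\theta(r+\cdot)$ is a solution with data
\[
\big(\theta(r),\ a(r+\cdot),\ w(r+\cdot)-w(r)\big).
\]
For $v=\theta-w$ the equation reads $v'+Av=-Aw-aB(\theta)$. Solving it for each Fourier mode gives, for $0\le r\le t$,
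\begin{equation}\label{duh}
\theta(t)=w(t)+e^{-(t-r)A}\big(\theta(r)-w(r)\big)-\int_r^te^{-(t-l)A}\big(Aw+aB(\theta)\big)\,dl.
\end{equation}
Conversely, \eqref{duh} with $r=0$ and $\theta(0)=x$ implies \eqref{det}.

\begin{lemma}\label{local}
For $M\ge1$ there is $\tau(M)\in(0,1]$ with the following property. If $\|x\|_s\le M$, and $|a|\le M$ and $\|w\|_m\le M$ on $[0,1]$, then \eqref{det} has a solution on $[0,\tau(M)]$, which depends continuously on such data. Solutions are unique on every interval $[0,T]$.
\end{lemma}

\begin{proof}
Let $\Phi(\theta)$ be the right side of \eqref{duh} with $r=0$ and with $x$ in place of $\theta(0)$. By Lemma \ref{product} and \eqref{sob}, $B$ is a bounded bilinear map $H^s\times H^s\to H^{s+2\delta-2\alpha}$. Also $\|Aw\|_{s+2\delta-2\alpha}\le\kappa M$. By \eqref{conv}, on the ball of radius $3M$ in $C([0,\tau];H^s)$ the map $\Phi$ is bounded by $2M+C\tau^{\delta/(2\alpha)}M^3$ and has Lipschitz constant at most $C\tau^{\delta/(2\alpha)}M^2$. For small $\tau=\tau(M)$ it is a contraction of this ball with constant $\frac12$. Since $\Phi$ depends continuously on the data, so does its fixed point.

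Two solutions with the same data lie in one such ball if $M$ is large, so they agree for a short time. Restarting gives uniqueness.
\end{proof}

\begin{lemma}\label{smooth}
Let $\theta$ be a solution on $[0,T]$, $T\le1$. If $M\ge1$ bounds $\|\theta\|_{L^p}$, $|a|$ and $\|w\|_m$ on $[0,T]$, then
\[
\|\theta(t)\|_{m-\delta}\le Ct^{-n}M^{2n},\qquad 0<t\le T.
\]
\end{lemma}

\begin{proof}
Put $X_j=\sup_{0<t\le T}t^j\|\theta(t)\|_{j\delta}$, so that $X_0\le CM$. Suppose that $X_j<\infty$ for some $j\le n-2$, and let $\sigma=j\delta$. Since $\sigma+2\delta\le m$, Lemma \ref{product} gives
\[
\|Aw+aB(\theta)\|_{\sigma+2\delta-2\alpha}\le CM+CM^2\|\theta\|_\sigma .
\]
Apply \eqref{heat} and \eqref{conv} to \eqref{duh} with $r=t/2$. As $t^{-\delta/(2\alpha)}\le t^{-1}$, we get
\[
\|\theta(t)\|_{\sigma+\delta}\le CM+C(t^{-1}+M^2)\sup_{[t/2,t]}\|\theta\|_\sigma .
\]
Thus $X_{j+1}\le CM+CM^2X_j$. By induction $X_{n-1}\le CM^{2n-1}$, and $(n-1)\delta=m-\delta$.
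\end{proof}

Let $\nu>0$ be the constant of Lemma A.1. Since $H^m\subset C^1(\T)$, there is $C_0>0$ such that
$\|R^\perp f\cdot\nabla g\|_{L^p}\le C_0\|f\|_{L^p}\|g\|_m$. We fix $\eps=\nu/C_0$.

\begin{lemma}\label{Lp}
Let $\theta$ be a solution on $[0,T]$, and suppose that $|a|\,\|w\|_m\le\eps$ on $[0,T]$. Then
\[
\|\theta(t)\|_{L^p}\le e^{-\nu t}\|x\|_{L^p}+C\sup_{[0,T]}\|w\|_m,\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
By \eqref{sob}, $\theta$ is continuous, and hence bounded, in $L^p$. Lemma \ref{smooth}, applied on subintervals of length at most one, shows that $\theta$ is locally bounded in $H^{m-\delta}$ on $(0,T]$. Since $2+3\delta<m-\delta$, interpolation gives $\theta\in C((0,T];H^{2+3\delta})$. So for $t>0$ the functions $v=\theta-w$ and $u=R^\perp\theta$ are $C^1$ in space. Moreover $v\in C^1((0,T];L^p)$, by \eqref{det} and \eqref{sob}. This justifies the computation that follows.

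We have
\[
v'+Av+a\,u\cdot\nabla v=-Aw-a\,u\cdot\nabla w .
\]
By \eqref{sob} and the choice of $\eps$, the $L^p$-norm of the right side is at most
\[
C\|w\|_m+\nu\|\theta\|_{L^p}\le C\|w\|_m+\nu\|v\|_{L^p}.
\]
Multiply the equation by $|v|^{p-2}v$ and integrate. The transport term on the left vanishes because $\dv u=0$. By Lemma A.1, the term $Av$ contributes at least $2\nu\|v\|_{L^p}^p$. Hence
\[
\frac d{dt}\|v\|_{L^p}\le-\nu\|v\|_{L^p}+C\|w\|_m\qquad\text{whenever }t>0\text{ and }v(t)\neq0 .
\]
Integrate from $0$, or from the last zero of $v$ in $[0,t]$ if there is one. This gives the asserted bound for $v$, and therefore for $\theta=v+w$.
\end{proof}

\begin{theorem}\label{flow}
For all data, \eqref{det} has a unique solution $\theta\in C([0,\infty);H^s)$, and $\theta$ depends continuously on $(x,a,w)$.
\end{theorem}

\begin{proof}
Suppose that the maximal solution given by Lemma \ref{local} has a finite lifetime $T^*$. Since $a$ and $w$ are continuous, $[0,T^*]$ splits into finitely many intervals $[r,r']$ on which $|a|\,\|w-w(r)\|_m\le\eps$. Lemma \ref{Lp}, applied to each in turn, bounds $\|\theta\|_{L^p}$ on $[0,T^*)$. Lemma \ref{smooth}, applied from time $\max\{0,T^*-1\}$, then bounds $\|\theta(t)\|_s$ as $t\uparrow T^*$. By Lemma \ref{local} the solution extends beyond $T^*$, a contradiction.

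On a compact time interval, all restarted data of $\theta$ satisfy the bounds of Lemma \ref{local} strictly, with one value of $M$. Continuous dependence follows by using that lemma finitely many times.
\end{proof}

Let $\varphi(t,\omega)x$ be the solution with data $(x,1,\omega|_{[0,\infty)})$, that is, the pathwise solution of \eqref{add}. It is jointly continuous in $(t,\omega,x)$, and hence measurable. Restarting and uniqueness give the cocycle identity. Thus $\varphi$ is a continuous RDS on $H^s$. The trajectories constructed in \cite{ZZ17} are also continuous in $H^s$ and solve \eqref{add}, so by uniqueness the two flows coincide almost surely.

Finally, $\varphi(t,\omega)x$ depends only on $\omega|_{[0,t]}$, and $W$ has independent increments. Hence $\mathcal P_tF(x)=E\,F(\varphi(t,\cdot)x)$ defines a Markov semigroup, which is Feller by continuity in $x$.

\subsection{Absorption in $L^p$ on the interval $[-1,0]$}

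Let $N(\omega)$ be the least integer $k\ge1$ such that
\[
\|\omega(t)-\omega(r)\|_m\le\eps\qquad\text{for all }r,t\in\Big[\frac{i-1}k,\frac ik\Big],\quad i=1,\dots,k.
\]
It is measurable, and it is finite by uniform continuity. Define
\[
\rho(\omega)=\sum_{j\ge1}e^{-\nu(j-1)}N(\vartheta_{-j}\omega)\ \ge\ N(\vartheta_{-1}\omega)\ \ge\ 1 .
\]

\begin{lemma}\label{absorb}
Assume {\rm(H)}. Then $\rho$ has finite moments of all orders. For $x\in H^s$ and $t_0\le-1\le t\le0$,
\begin{equation}\label{abs}
\|S(t,t_0;\omega)x\|_{L^p}\le e^{-\nu(t-t_0)}\|x\|_{L^p}+C\rho(\omega).
\end{equation}
\end{lemma}

\begin{proof}
If $N>k$, then on one of the $k$ intervals $W$ moves by more than $\eps/2$ from its value at the left endpoint. The variable $\sup_{[0,1]}\|W\|_m$ has all moments, by Doob's inequality. Brownian scaling and Markov's inequality therefore give, for every $q\geq1$,
\[
P(N>k)\le k\,P\Big(\sup_{[0,1]}\|W\|_m>\tfrac12\eps\sqrt k\Big)\le C_{q,G}\,k^{1-q}.
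\]
So $N$ has all moments. Since the shifts preserve $P$, Minkowski's inequality gives the same for $\rho$.

For each $j\ge1$, cut $[-j,-j+1]$ into $N(\vartheta_{-j}\omega)$ equal intervals. This induces a partition $t_0<t_1<\dots<t_k=t$ of $[t_0,t]$. On each of its intervals Lemma \ref{Lp} applies to $\theta=S(\cdot,t_0;\omega)x$ and gives
\[
\|\theta(t_i)\|_{L^p}\le e^{-\nu(t_i-t_{i-1})}\|\theta(t_{i-1})\|_{L^p}+C\eps .
\]
Consequently
\[
\|\theta(t)\|_{L^p}\le e^{-\nu(t-t_0)}\|x\|_{L^p}+C\eps\sum_{i=1}^ke^{-\nu(t-t_i)}.
\]
At most $N(\vartheta_{-j}\omega)$ of the intervals $[t_{i-1},t_i]$ lie in $[-j,-j+1]$, and for these $t-t_i\ge j-2$. The last sum is thus at most $e^\nu\rho(\omega)$.
\end{proof}

\subsection{Compact absorption}

\begin{theorem}\label{main}
Let $\frac12<\alpha<1$ and $s>2(1-\alpha)$, and assume {\rm(H)}. Then the RDS generated by \eqref{add} has a random attractor $\mathcal A$ in $H^s$, and $(\mathcal P_t)$ has an invariant probability measure on $H^s$.

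For each $\sigma<m$, the set $\mathcal A(\omega)$ lies almost surely in a ball of $H^\sigma$ whose radius has finite moments of all orders. In particular, $\mathcal A(\omega)\subset C^\infty(\T)$ almost surely if {\rm(H)} holds for all large $m$.
\end{theorem}

\begin{proof}
Let $t_0\le-1$ be such that $e^{\nu(t_0+1)}\|x\|_{L^p}\le1$. For $t\in[-1,0]$, by \eqref{abs} and the definition of $N$,
\[
\|S(t,t_0;\omega)x\|_{L^p}\le1+C\rho(\omega),\qquad
\|\omega(t)-\omega(-1)\|_m\le\eps N(\vartheta_{-1}\omega)\le\eps\rho(\omega).
\]
Restart at time $-1$ and apply Lemma \ref{smooth} with $M=C\rho(\omega)$. We obtain, with a deterministic constant $C_1$,
\begin{equation}\label{compact}
\|S(0,t_0;\omega)x\|_{m-\delta}\le C_1\rho(\omega)^{2n}.
\end{equation}
Let $K(\omega)$ be the closed ball of $H^{m-\delta}$ with center $0$ and this radius, and put $K(\omega)=\{0\}$ on the null set $\{\rho=\infty\}$. Since $m-\delta>s$, it is a compact random set in $H^s$. Bounded subsets of $H^s$ are bounded in $L^p$, so $K$ absorbs them. Proposition \ref{CF} gives a random attractor $\mathcal A\subset K$. The formula for $\mathcal A$ does not involve $n$, and $\delta=m/n$ can be taken arbitrarily small. This proves the assertions on regularity.

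For $x=0$, estimate \eqref{compact} holds for all $t_0\le-1$. Since $\varphi(t,\cdot)0$ and $S(0,-t;\cdot)0$ have the same law, the laws of $\varphi(t,\cdot)0$, $t\ge1$, are tight in $H^s$. Their time averages therefore have a weak limit point as the averaging time tends to infinity. As $(\mathcal P_t)$ is Feller, this limit is invariant by the Krylov--Bogoliubov theorem \cite[Section 3.1]{DZ96}.
\end{proof}

\section{Multiplicative noise}

Let $b_1,\dots,b_d$ be arbitrary real numbers and let $W_1,\dots,W_d$ be two-sided real Wiener processes. We realize them on $\Omega=\{\omega\in C(\R;\R^d):\omega(0)=0\}$, with the shift defined as before. The equation is now
\begin{equation}\label{mul}
d\theta+\big(A\theta+B(\theta)\big)\,dt+\sum_{j=1}^db_j\,\theta\circ dW_j=0 .
\end{equation}
Here $m$ is any number larger than $\max\{s,2\}$. Put $\beta=\sum_jb_jW_j$. By the Stratonovich product rule, the substitution $v=e^\beta\theta$ turns \eqref{mul} into $v'+Av+e^{-\beta}B(v)=0$. As in \cite{ZZ17}, the flow is defined through this substitution:
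\[
\varphi(t,\omega)x=e^{-\beta(t)}v(t),\qquad\text{where $v$ solves \eqref{det} with data }(x,e^{-\beta},0).
\]
By Theorem \ref{flow}, $\varphi$ is jointly continuous. Since $B$ is quadratic, $e^{-\beta(r)}v(r+\cdot)$ is the solution with data $(\varphi(r,\omega)x,\,e^{\beta(r)-\beta(r+\cdot)},\,0)$. This gives the cocycle identity. So $\varphi$ is a continuous RDS on $H^s$, and it induces a Markov semigroup as in Section 3.

\begin{theorem}\label{mult}
Let $\frac12<\alpha<1$ and $s>2(1-\alpha)$. The RDS generated by \eqref{mul} has the random attractor $\{0\}$ in $H^s$, and the Dirac mass at $0$ is an invariant measure.
\end{theorem}

\begin{proof}
Since $\varphi(t,\omega)0=0$, only attraction has to be proved. Let $D\subset H^s$ be bounded. Lemma \ref{Lp} with $w=0$ gives
\[
\|S(t,t_0;\omega)x\|_{L^p}\le e^{-\nu(t-t_0)-\beta(t)+\beta(t_0)}\|x\|_{L^p}.
\]
Almost surely $\beta(t_0)/t_0\to0$ as $t_0\to-\infty$. For $t=-1$ and $t=0$ the right side then tends to zero, uniformly in $x\in D$.

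In particular, $y=S(-1,t_0;\omega)x$ satisfies $\|y\|_{L^p}\le1$ for all $x\in D$ once $t_0$ is sufficiently negative. Put $a(t)=e^{\beta(-1)-\beta(t-1)}$ and $M=\max_{[0,1]}a\ge1$, and let $v$ be the solution with data $(y,a,0)$. By Lemma \ref{Lp}, $\|v\|_{L^p}\le1$. By Lemma \ref{smooth},
\[
\|S(0,t_0;\omega)x\|_{m-\delta}=a(1)\|v(1)\|_{m-\delta}\le CM^{2n+1}.
\]
Thus, uniformly on $D$, $S(0,t_0;\omega)x$ tends to zero in $H^0$ and stays bounded in $H^{m-\delta}$. By interpolation it tends to zero in $H^s$, uniformly on $D$.
\end{proof}

That the attractor is $\{0\}$ can also be read from estimate (6.15) of \cite{ZZ17}.

\section*{Appendix}

Put $c_\alpha=\int_{\R^2}(1-\cos y_1)\,|y|^{-2-2\alpha}dy\in(0,\infty)$ and $\nu=\kappa\,c_\alpha^{-1}(2\pi^2)^{-\alpha}$.

\begin{lemmaA}
Every $f\in H^2$ satisfies $\ \langle Af,|f|^{p-2}f\rangle\ge2\nu\|f\|_{L^p}^p$.
\end{lemmaA}

\begin{proof}
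The function $g=|f|^{p-2}f$ is bounded. Taking Fourier coefficients in the orthonormal exponential basis, we have
\[
I(y):=\int_{\T}\big(f(\xi+y)-f(\xi)\big)\big(g(\xi+y)-g(\xi)\big)\,d\xi
=2\sum_k\big(1-\cos(k\cdot y)\big)\hat f(k)\overline{\hat g(k)} .
\]
Since $g$ is an increasing function of $f$, we have $I\ge0$. Rotation and scaling give
$\int_{\R^2}(1-\cos(k\cdot y))|y|^{-2-2\alpha}dy=c_\alpha|k|^{2\alpha}$. As $\sum_k|k|^{2\alpha}|\hat f(k)||\hat g(k)|<\infty$, we may integrate term by term:
\[
\langle Af,g\rangle=\frac\kappa{2c_\alpha}\int_{\R^2}\frac{I(y)}{|y|^{2+2\alpha}}\,dy
\ge\frac{\kappa}{2c_\alpha(2\pi^2)^{1+\alpha}}\int_{[-\pi,\pi]^2}I(y)\,dy .
\]
The last integral equals $8\pi^2\int fg-2\int f\int g=8\pi^2\|f\|_{L^p}^p$, because $f$ has mean zero.
\end{proof}

\end{document}
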